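\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\low}{low}
\DeclareMathOperator{\tp}{top}

\title{Optimal functions and minimum 1-perfect bitrades\\ in the Hamming graph over an arbitrary alphabet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $U_{[i,j]}(n,q)$ be the sum of the eigenspaces of the Hamming graph $H(n,q)$ with eigenvalues $n(q-1)-qt$, $i\le t\le j$. The least size of the support of a nonzero function in this space is known. We describe all functions that attain it for $q\ge3$ and $i+j>n$, which completes their classification. They are tensor products of functions from an explicit list. We also prove that, for all $q\ge2$ and $m\ge1$, the minimum size of a $1$-perfect bitrade in $H(qm+1,q)$ is $2\cdot(q!)^m$, and that the bitrade of this size is unique up to an automorphism of the graph. The minimum size was previously known for $q\le4$ and for $m=1$.

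\medskip\noindent
\textbf{Keywords:} Hamming graph, eigenfunction, minimum support, bitrade, $1$-perfect bitrade, perfect code.

\noindent\textbf{MSC:} 05C50, 05B30, 05E30.
\end{abstract}

\section{Introduction}

This paper deals with two extremal problems for the Hamming graph $H(n,q)$. The first concerns the space $U_{[i,j]}(n,q)$ spanned by the eigenfunctions with eigenvalues $n(q-1)-qt$, where $i\le t\le j$.

\begin{problem}\label{P1}
Let $q\ge2$ and $0\le i\le j\le n$. Describe all nonzero functions in $U_{[i,j]}(n,q)$ whose support has the least possible size.
\end{problem}

The least size itself was determined by Valyuzhenich and Vorob'ev \cite{VV} and by Valyuzhenich \cite{V21}; see \cite{SV} for a survey. Problem~\ref{P1} was solved in \cite{VV} for $q\ge3$, $i+j\le n$, and for $q\ge5$, $i=j$. The case $q=2$ was solved in \cite{V24}, where the general question appears as Problem~4. Three examples in \cite[Section 7]{VV} show that new functions arise in the remaining cases.

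We solve Problem~\ref{P1} for all $q\ge3$ and $i+j>n$ (Theorem~\ref{T:class}), so that no case is left. In particular, we find all functions attaining the ternary bounds of \cite{V21}, and all eigenfunctions of $H(n,3)$ and $H(n,4)$ with minimum support.

The second problem comes from coding theory, where the difference of two $1$-perfect codes is the basic example of a $1$-perfect bitrade.

\begin{problem}\label{P2}
Let $q\ge2$. Determine the minimum size of a $1$-perfect bitrade in $H(n,q)$ and all bitrades of this size.
\end{problem}

Here $n$ must have the form $qm+1$. For $q=2$ the minimum size goes back to Solov'eva \cite{S} and Etzion and Vardy \cite{EV}. Bounds for general $q$ were first given by Vorob'ev and Krotov \cite{VK}. Mogilnykh and Solov'eva \cite{MS} constructed bitrades of size $2\cdot(q!)^m$ for every $q$ and proved that they are minimum for $m=1$. Bounds on the supports of eigenfunctions show that they are also minimum for $q=4$ \cite{VV} and for $q=3$ \cite{V21}. For $q\ge5$ this method gives only $2\cdot(2^{q-1}(q-1))^m$, and that bound is sharp for eigenfunctions. For $q=5$, for example, the minimum was known to lie between $2\cdot64^m$ and $2\cdot120^m$.

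We solve Problem~\ref{P2} for all $q$ and $m$ (Theorem~\ref{T:bitrade}): the minimum is $2\cdot(q!)^m$, and only the bitrade from \cite{MS} attains it.

Both proofs use earlier ideas. For Problem~\ref{P1} we cut a function into slices as in \cite{VV,V21}; the new step is to reassemble the slices by comparing their lowest and highest spectral components. For Problem~\ref{P2} we start from the local structure of a bitrade used in \cite{MS}, and we average over all orders of the coordinates as in Radhakrishnan's proof of Br\'egman's theorem \cite{R}. In \cite{R} this gives an upper bound. Lemma~\ref{L:amgm} below lets it give a lower one.

Sections~\ref{S:def} and~\ref{S:prel} contain definitions and known results. Section~\ref{S:constr} introduces the elementary functions and the extremal bitrade, and Section~\ref{S:elem} establishes properties of the elementary functions. Problem~\ref{P1} is solved in Section~\ref{S:class}. Problem~\ref{P2} is solved in Section~\ref{S:bitrade}, which does not depend on Sections~\ref{S:elem} and~\ref{S:class}.

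\section{Basic definitions}\label{S:def}

Put $\Sigma_q=\{0,\dots,q-1\}$. The graph $H(n,q)$ has vertex set $\Sigma_q^n$, and its edges are the pairs of words at Hamming distance $1$. Its automorphisms are the compositions of a permutation of the coordinates with permutations of the symbols in the individual coordinates. A \emph{face} is the set of all words with prescribed symbols in some \emph{fixed} coordinates. The ball of radius $1$ around $x$ is denoted by $B(x)$.

All functions are real-valued. We write $\Supp(f)$ for the set of nonzeros of $f$ and $|f|$ for its size. Let $U_t(n,q)$ be the eigenspace of $H(n,q)$ with eigenvalue $n(q-1)-qt$, and let $U_{[i,j]}(n,q)=U_i(n,q)\oplus\dots\oplus U_j(n,q)$.

Write a nonzero function as $f=\sum_t f^{(t)}$ with $f^{(t)}\in U_t(n,q)$. Let $i$ and $j$ be the least and the greatest $t$ with $f^{(t)}\ne0$. We set
\[
\alpha(f)=i,\qquad \beta(f)=n-j,\qquad \low(f)=f^{(i)},\qquad \tp(f)=f^{(j)},
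\]
and call $(\alpha(f),\beta(f))$ the \emph{type} of $f$. Let $W(i,k)$ consist of $0$ and all functions with $\alpha\ge i$ and $\beta\ge k$. The number of coordinates will be clear from the context. Thus $U_{[i,j]}(n,q)=W(i,n-j)$.

If $f$ and $g$ are functions of disjoint sets of coordinates, then $fg$ denotes their \emph{tensor product}, and $f^m$ is the product of $m$ copies of $f$. The sets of coordinates need not be intervals, and a function of no coordinates is a constant. A nonzero function is \emph{indecomposable} if it is not a product of two functions of nonempty sets of coordinates.

Functions $f$ and $g$ are \emph{equivalent}, written $f\sim g$, if $f=\kappa\cdot(g\circ\phi)$ for a constant $\kappa\ne0$ and an isomorphism $\phi$ of the underlying Hamming graphs. Two pairs of functions are equivalent if the same $\kappa$ and $\phi$ work for both members.

The \emph{slices} of $f$ along a coordinate $r$ are the functions $f_0,\dots,f_{q-1}$ of the other coordinates, where $f_a$ is obtained by setting $x_r=a$. A function is \emph{uniform} if, along every coordinate, some $q-1$ of its slices coincide. A \emph{fragment} of $f$ is a function that equals $f$ on a nonempty proper subset of $\Supp(f)$ and vanishes elsewhere.

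A \emph{$1$-perfect bitrade} is a pair $(T_0,T_1)$ of disjoint nonempty sets of vertices such that
\[
|B(x)\cap T_0|=|B(x)\cap T_1|\le1\quad\text{for every vertex }x.
\]
Its \emph{size} is $|T_0|+|T_1|$. The function equal to $1$ on $T_0$, to $-1$ on $T_1$ and to $0$ elsewhere has zero sum on every ball, so it is an eigenfunction with eigenvalue $-1$. Hence a $1$-perfect bitrade in $H(n,q)$ can exist only if $n\equiv1\pmod q$. A \emph{$1$-perfect code} is a set that meets every ball $B(x)$ in exactly one vertex.

\section{Preliminaries}\label{S:prel}

\begin{lemma}[\cite{VV}, Corollary 1]\label{L:prod}
If $f\in U_s(n,q)$ and $g\in U_t(n',q)$, then $fg\in U_{s+t}(n+n',q)$.
\end{lemma}

Consequently, types add under tensor products, while $\low$, $\tp$ and $|\cdot|$ multiply. The next lemma is stated in our notation.

\begin{lemma}[\cite{VV}, Lemma 4]\label{L:slice}
Let $f_0,\dots,f_{q-1}$ be the slices of $f\in W(i,k)$ along some coordinate. Then
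\[
f_a-f_{a'}\in W(i-1,k),\qquad \sum_a f_a\in W(i,k-1),\qquad f_a\in W(i-1,k-1).
\]
\end{lemma}

We also need two standard facts.

\begin{lemma}\label{L:face}
If $\alpha(f)>t$, then $f$ has zero sum on every face with $t$ fixed coordinates.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:prod}, the indicator of the face lies in $U_{[0,t]}(n,q)$. Hence it is orthogonal to $f$.
\end{proof}

\begin{lemma}\label{L:unique}
Every nonzero function is a product of indecomposable functions. The factors are unique up to order and constant multiples.
\end{lemma}
\begin{proof}
Existence is clear. Suppose $f=gh=g'h'$, where $g$ and $g'$ are indecomposable functions of the sets of coordinates $N$ and $N'$, and $N\cap N'\ne\emptyset$. Fix the coordinates outside $N$ at a word of $\Supp(h)$. This expresses $g$ as a product of functions of $N\cap N'$ and of $N\setminus N'$, so $N\subseteq N'$. By symmetry $N=N'$, and then $g$ and $g'$ are proportional.
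\end{proof}

For $q\ge3$ and $i,k\ge0$ define
\[
M(i,k)=\begin{cases}
2^i(q-1)^iq^{k-i},&\text{if $i\le k$;}\\
2^i(q-1)^k,&\text{if $q\ge4$ and $i\ge k$;}\\
2^{3k-i}3^{i-k},&\text{if $q=3$ and $k\le i\le2k$;}\\
2^{i-k}3^k,&\text{if $q=3$ and $i\ge2k$.}
\end{cases}
\]
The formulas agree where their ranges overlap, and $M$ is strictly increasing in each argument. For $i>k$ we have
\begin{equation}\label{E:rec}
M(i,k)=\begin{cases}
\frac32M(i-1,k),&\text{if $q=3$ and $i\le2k$;}\\
2M(i-1,k),&\text{otherwise.}
\end{cases}
\end{equation}
Let $\delta_u$ denote the indicator of a symbol or word $u$.

\begin{theorem}[\cite{VV}, Theorems 1 and 3; \cite{V21}, Theorems 5 and 6]\label{T:known}
Let $q\ge3$. Every nonzero $f\in W(i,k)$ satisfies $|f|\ge M(i,k)$. If $i=k$ and equality holds, then $f$ is a product of functions equivalent to $\delta_0(x)$ or to $\delta_0(x)-\delta_0(y)$.
\end{theorem}

\begin{theorem}[\cite{VV}, Theorem 2]\label{T:uniform}
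Let $q\ge3$ and $i\ge k$. Every nonzero uniform $f\in W(i,k)$ satisfies $|f|\ge M(k,k)\,q^{i-k}$.
\end{theorem}

We call a nonzero function \emph{optimal} if $|f|=M(\alpha(f),\beta(f))$. Since $M$ is strictly increasing, a nonzero $f\in W(i,k)$ with $|f|\le M(i,k)$ is optimal and has type exactly $(i,k)$.

\section{Constructions of optimal functions and bitrades}\label{S:constr}

Let $e\equiv1$ on $\Sigma_q$, and put $\bar\delta_a=\delta_a-e/q$. Then $e\in U_0(1,q)$ and $\bar\delta_a\in U_1(1,q)$. For functions $u_1,\dots,u_s$ on $\Sigma_q$ define
\[
(u_1\wedge\dots\wedge u_s)(x_1,\dots,x_s)=\det\bigl(u_t(x_r)\bigr)_{t,r=1}^s .
\]
For $\ell\ge1$ and $1\le s\le q-1$ put
\[
c_\ell=\delta_0^{\ell}-\delta_1^{\ell},\qquad b_s=e\wedge\delta_1\wedge\dots\wedge\delta_s .
\]

The support of $b_s$ consists of the words of length $s+1$ that contain each of $1,\dots,s$ exactly once. Thus $|b_s|=(s+1)!\,(q-s)$. Replacing each $\delta_t$ by $\bar\delta_t$ does not change the determinant, so $b_s\in U_s(s+1,q)$ and $b_s$ has type $(s,1)$. Note that $b_1(x,y)=\delta_1(y)-\delta_1(x)$, and that $b_{q-1}$ is the sign function on the words that are permutations of $\Sigma_q$.

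For $q\ge3$ the functions $\bar\delta_a$ are pairwise non-proportional, and
\begin{equation}\label{E:c}
\low(c_\ell)=q^{1-\ell}\sum_{r=1}^{\ell}c_1(x_r),\qquad \tp(c_\ell)=\bar\delta_0^{\,\ell}-\bar\delta_1^{\,\ell}.
\end{equation}

Let $q\ge3$. A function is \emph{elementary} if it is equivalent to one in the following table.
\[
\begin{array}{c|c|c|c}
\text{function}&\text{alphabet}&\text{type}&\text{size of the support}\\ \hline
\delta_0&q\ge3&(0,0)&1\\
c_\ell,\ \ell\ge1&q\ge3&(1,0)&2\\
b_1&q\ge3&(1,1)&2(q-1)\\
b_2&q\in\{3,4\}&(2,1)&6(q-2)\\
b_3&q=4&(3,1)&24
\end{array}
\]
Up to equivalence, the three examples in \cite[Section 7]{VV} are $c_2$, $b_2$ for $q=4$, and $b_2$ for $q=3$. The last of them is also the function $\varphi$ of \cite{V21}.

A product of elementary functions is \emph{admissible} unless $q=3$ and it has both a factor of type $(1,0)$ and a factor of type $(1,1)$. So for $q=3$ an admissible product has a factor of type $(1,0)$ if and only if $\alpha>2\beta$, and a factor of type $(1,1)$ if and only if $\alpha<2\beta$.

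\begin{lemma}\label{L:adm}
Every admissible product is optimal. In particular, every elementary function is optimal.
\end{lemma}
\begin{proof}
Every factor has $\alpha\ge\beta$. For $q\ge4$ every factor has support of size $2^\alpha(q-1)^\beta$. For $q=3$, either every factor has $\alpha\le2\beta$ and support of size $2^{3\beta-\alpha}3^{\alpha-\beta}$, or every factor has $\alpha\ge2\beta$ and support of size $2^{\alpha-\beta}3^\beta$. These relations pass to products.
\end{proof}

Next we recall the bitrade of Mogilnykh and Solov'eva. Let $q\ge2$ and $m\ge1$, and let $P\subset\Sigma_q^q$ be the set of permutations of $\Sigma_q$. The function $b_{q-1}^m\,c_1$ has support $P^m\times\{0,1\}$. Let $T_0^*$ and $T_1^*$ be the sets on which it equals $1$ and $-1$.

\begin{lemma}[\cite{MS}]\label{L:MS}
The pair $(T_0^*,T_1^*)$ is a $1$-perfect bitrade of size $2\cdot(q!)^m$ in $H(qm+1,q)$.
\end{lemma}
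\begin{proof}
The function lies in $U_{(q-1)m+1}(qm+1,q)$. Its eigenvalue is $-1$, so it has zero sum on every ball. Two distinct words of its support at distance at most $2$ differ either in the last coordinate alone or by a transposition inside one block. They therefore carry opposite values, and no ball contains two words of the same sign.
\end{proof}

\section{Properties of elementary functions}\label{S:elem}

Throughout this section $q\ge3$.

\begin{lemma}\label{L:elem}
Let $g$ and $g'$ be elementary functions of the same coordinates.
\begin{enumerate}
\item The functions $\low(g)$ and $\tp(g)$ are indecomposable.
\item If $\low(g)$ and $\low(g')$ are proportional, then $g$ and $g'$ are proportional or both have type $(0,0)$. If $\tp(g)$ and $\tp(g')$ are proportional as well, then $g$ and $g'$ are proportional.
\item If $v\ne0$ and $\Supp(v)\subseteq\Supp(g)$, then $\alpha(v)\le\alpha(g)$. If, in addition, $v\in W(\alpha(g),\beta(g))$, then $v$ is a multiple of $g$.
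\end{enumerate}
\end{lemma}
\begin{proof}
1. A function of one coordinate is indecomposable. For $\ell\ge2$, each function in \eqref{E:c} is a matrix of rank $2$ with respect to any splitting of the coordinates into two nonempty sets. Finally, $\low(b_s)=\tp(b_s)=b_s$. Every coordinate carries the symbol $1$ in some word of $\Supp(b_s)$, but no such word contains $1$ twice. Hence the support is not a Cartesian product.

2. We have $\alpha(g)=\alpha(g')$. If this number is at least $2$, both functions equal their lowest components. If it is $0$, both have type $(0,0)$, and the top component determines such a function. Suppose it is $1$. If $g\sim c_\ell$, then by \eqref{E:c} the function $\low(g)$ has a unique maximum point and a unique minimum point, and they form $\Supp(g)$. If $g\sim b_1$, then $\low(g)=g$ has $q-1\ge2$ maximum points. So $\low(g)$ determines $g$.

3. Every $x\in\Supp(g)$ is the only word of $\Supp(g)$ in some face with $\alpha(g)$ fixed coordinates. For $\delta_0$ and $c_\ell$ this is clear. For $b_s$, leave free only the coordinate where $x$ has the symbol $1$. If $\alpha(v)>\alpha(g)$, Lemma~\ref{L:face} now gives $v=0$, a contradiction. For the last claim, subtract from $v$ a multiple of $g$ so as to cancel one value. The result lies in $W(\alpha(g),\beta(g))$ and has smaller support than the optimal function $g$, so it is zero.
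\end{proof}

For $2\le s\le q-1$ put $w_s=\delta_1\wedge\dots\wedge\delta_s$. For $1\le t\le s$, let $w_{s,t}$ be obtained from this expression by replacing $\delta_t$ with $e$. Then $w_{s,t}\sim b_{s-1}$, and $w_s$ is a fragment of $w_{s,t}$. The function $w_s$ is indecomposable for the same reason as $b_s$.

\begin{lemma}\label{L:w}
The functions $w_{s,1},\dots,w_{s,s}$ are linearly independent, and
\begin{equation}\label{E:w}
q\cdot\low(w_s)=\sum_{t=1}^s w_{s,t},\qquad b_s=e\cdot w_s-\sum_{t=1}^s\delta_t\cdot w_{s,t}.
\end{equation}
If a pair $(w_s,g)$ is equivalent to $(w_s,w_{s,s})$, then $g=w_{s,t}$ for some $t$.
\end{lemma}
\begin{proof}
A word formed by the symbols of $\{0,1,\dots,s\}\setminus\{t\}$ lies in the support of $w_{s,t}$ and of no other $w_{s,t'}$. This gives independence. Substituting $\delta_t=\bar\delta_t+e/q$ yields
\[
w_s=\bar\delta_1\wedge\dots\wedge\bar\delta_s+\frac1q\sum_t w_{s,t},
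\]
which proves the first identity. The second is the expansion of a determinant along its first column.

Let $\phi$ be an automorphism preserving $\Supp(w_s)$. Its permutations of symbols preserve $\{1,\dots,s\}$. They also agree on this set, because a pair of its symbols is absent from two given coordinates of $\Supp(w_s)$ exactly when the two symbols are equal. Hence $w_{s,s}\circ\phi=\pm w_{s,t}$ for some $t$, and $g$ is a multiple of $w_{s,t}$. Since $w_s$ is a fragment of both functions, $g=w_{s,t}$.
\end{proof}

The next lemma shows that a fragment with good spectral properties is obtained by cutting a single factor.

\begin{lemma}\label{L:frag}
Let $q\in\{3,4\}$, and let $F=g_1\cdots g_p$ be a product of elementary functions. Let $u$ be a fragment of $F$ with
\[
u\in W(\alpha(F),\beta(F)-1),\qquad |u|\le|F|/2.
\]
Then $F=gR$ and $u=wR$, where $g$ is one of the factors, $R$ is the product of the others, and $(w,g)$ is equivalent to $(w_s,w_{s,s})$ for some $s$ with $2\le s\le q-1$.
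\end{lemma}
\begin{proof}
Call a basis of a space $X$ of functions an \emph{$\alpha$-basis} if it contains a basis of $X\cap W(i,0)$ for every $i$. Such a basis exists, and the lowest components of its elements are linearly independent. Take $\alpha$-bases of several spaces on disjoint sets of coordinates. The products of their elements again have independent lowest components. Hence, for a linear combination of these products, $\alpha$ is the least value of $\alpha$ among the products that occur in it. The same holds for $\beta$-bases, defined using $W(0,k)$ and top components.

Let $X_t$ be the space of functions supported in $\Supp(g_t)$, and let $Y_t=X_t\cap W(\alpha(g_t),0)$. We have $u\in X_1\otimes\dots\otimes X_p$ and $\alpha(u)\ge\sum_t\alpha(g_t)$. By Lemma~\ref{L:elem}(3), $\alpha\le\alpha(g_t)$ on $X_t\setminus\{0\}$. Expanding $u$ in $\alpha$-bases, we get $u\in Y_1\otimes\dots\otimes Y_p$.

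By the same lemma, $Y_t$ has a $\beta$-basis consisting of $g_t$ and of functions with $\beta<\beta(g_t)$. Since $\beta(u)\ge\sum_t\beta(g_t)-1$, each product in the expansion of $u$ differs from $g_1\cdots g_p$ in at most one factor. Therefore
\[
u/F=\sum_{t=1}^p v_t/g_t\quad\text{on }\Supp(g_1)\times\dots\times\Supp(g_p),
\]
where $v_t\in Y_t$. The left side takes exactly two values. The summands depend on disjoint sets of coordinates, so two non-constant summands would produce at least three values. Hence exactly one summand is non-constant. Thus $F=gR$ and $u=wR$, where $w$ is a fragment of a factor $g$, with $\alpha(w)=\alpha(g)$ and $|w|\le|g|/2$.

It remains to find all such pairs $(w,g)$, using Lemma~\ref{L:face}. The function $\delta_0$ has no fragments, and $c_\ell$ has no fragment with zero sum. Let $g=b_{q-1}$. A face with two free coordinates that meets $P$ does so in two words. So $\Supp(w)$ is closed under transpositions and equals $P$, which is impossible. Up to equivalence, two cases remain.

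Let $g=w_{2,2}=\delta_1(x)-\delta_1(y)$. The sum of $w$ is zero and $|w|\le q-1\le3$. Hence $\Supp(w)$ consists of one word $(1,y)$ and one word $(x,1)$. Permuting the symbols other than $1$ preserves $g$ and gives $x=y=2$, that is, $w=w_2$.

Let $q=4$ and $g=w_{3,3}=\delta_1\wedge\delta_2\wedge(\delta_0+\delta_3)$. For $a\in\{0,3\}$ the face $x_r=a$ contains two words of $\Supp(g)$, so $\Supp(w)$ contains both or neither. Let $n_r\in\{0,1,2\}$ count the symbols $a$ for which it contains both. In the face $x_1=1$, the function $g$ equals $1$ at $(1,2,a)$ and $-1$ at $(1,a,2)$. Hence $n_3=n_2$, and by symmetry $n_1=n_2=n_3$. As $w$ is a fragment, this number is $1$. Interchanging $0$ and $3$ in suitable coordinates preserves $g$ and gives $w=w_3$.
\end{proof}

\section{Problem \ref{P1} for $q\ge3$ and $i+j>n$}\label{S:class}

Our first main result is the following.

\begin{theorem}\label{T:class}
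Let $q\ge3$, $0\le i\le j\le n$ and $i+j>n$. A nonzero function $f\in U_{[i,j]}(n,q)$ has support of the least possible size, namely $M(i,n-j)$, if and only if $f$ is an admissible product of elementary functions and has type $(i,n-j)$.
\end{theorem}
\begin{proof}
Put $k=n-j$. Admissible products of type $(i,k)$ on $n$ coordinates exist, and by Lemma~\ref{L:adm} they attain the bound of Theorem~\ref{T:known}. For the converse we prove by induction on $i$, for all $n$ at once, that every optimal function $f$ of type $(i,k)$ with $i\ge k$ is an admissible product.

For $i=k$ this is Theorem~\ref{T:known}. Let $i>k$ and write $M=M(i,k)$. If $n=1$, then $f\sim c_1$, so assume $n\ge2$. By \eqref{E:rec} we have $M<M(k,k)q^{i-k}$, and Theorem~\ref{T:uniform} shows that $f$ is not uniform. Choose a coordinate along which no $q-1$ of the slices $f_0,\dots,f_{q-1}$ coincide. By Lemma~\ref{L:slice} and Theorem~\ref{T:known},
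\begin{equation}\label{E:pair}
|f_a|+|f_{a'}|\ge|f_a-f_{a'}|\ge M(i-1,k)\quad\text{whenever }f_a\ne f_{a'}.
\end{equation}
We distinguish three cases.

\medskip
\emph{Case 1: some slice is zero.} At least two slices are nonzero, and by Lemma~\ref{L:slice} they lie in $W(i-1,k)$. So $M\ge2M(i-1,k)$. By \eqref{E:rec}, there are exactly two nonzero slices, say $f_0$ and $f_1$, both optimal of type $(i-1,k)$, and $i>2k$ if $q=3$. By induction, $f_0$ and $f_1$ are admissible products.

Since $f_0+f_1\in W(i,k-1)$, we have $\low(f_0)=-\low(f_1)$. By Lemmas~\ref{L:unique} and~\ref{L:elem}(1), the two products use the same partition of the coordinates, and corresponding factors have proportional lowest components. By Lemma~\ref{L:elem}(2),
\[
f_0=R\,\delta_u,\qquad f_1=\kappa R\,\delta_v,
\]
where $R$ collects the factors of type other than $(0,0)$, and $u,v$ are words, possibly empty, on the remaining coordinates. As $\low(\delta_u)=\low(\delta_v)$, we get $\kappa=-1$. Thus $f=R\,(\delta_{(u,0)}-\delta_{(v,1)})$. The last factor is a product of a function equivalent to some $c_\ell$ and of functions of type $(0,0)$. If $q=3$, then $R$ has no factor of type $(1,1)$, because $i-1\ge2k$. So $f$ is an admissible product.

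\medskip
\emph{Case 2: no slice is zero, and either $q\ge4$ or $i\le2k$.} Let $f_0$ be a slice with the smallest support, and put $J=\{a: f_a\ne f_0\}$. We first show that $q\le4$ and
\begin{equation}\label{E:tight}
|f_0|+|f_a|\le M(i-1,k)\quad\text{for all }a\in J.
\end{equation}
Let $q=3$. The slices are distinct. The three sums $|f_a|+|f_{a'}|$ add up to $2M=3M(i-1,k)$, so \eqref{E:tight} follows from \eqref{E:pair}.

Let $q\ge4$. Then $M=2M(i-1,k)$, and there are two disjoint pairs of symbols each of which gives two unequal slices. By \eqref{E:pair}, these four slices account for the whole support of $f$, so $q=4$. Moreover, whenever the slices are split into two unequal pairs, each pair has total support $M/2$. This proves \eqref{E:tight} if the two slices other than $f_0$ and $f_a$ are unequal. Otherwise both equal some $h\notin\{f_0,f_a\}$, and $|f_0|+|h|=|f_a|+|h|=M/2$. Then $|f_0|+|f_a|=2|f_0|\le M/2$, as required.

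For $a\in J$ put $F_a=f_0-f_a$. By \eqref{E:pair} and \eqref{E:tight}, $F_a$ is optimal of type $(i-1,k)$, and $f_0$ and $f_a$ have disjoint supports. So $f_0$ is a fragment of $F_a$ with $|f_0|\le|F_a|/2$. Also $f_0\in W(i-1,k-1)$. By induction $F_a$ is an admissible product, and Lemma~\ref{L:frag} gives
\[
F_a=g_aR_a,\qquad f_0=u_aR_a,
\]
where $(u_a,g_a)$ is equivalent to some $(w_s,w_{s,s})$. In particular, $\alpha(f_0)=i-1$. The sum of all slices is $qf_0-\sum_{a\in J}F_a$, and it lies in $W(i,k-1)$. Hence
\begin{equation}\label{E:low}
q\cdot\low(f_0)=\sum_{a\in J}g_a\low(R_a).
\end{equation}

Let $N_a$ be the set of coordinates of $u_a$. Each $u_a$ is an indecomposable factor of $f_0$, so any two sets $N_a$ are equal or disjoint. Suppose some $N_a$ is disjoint from all the others. Then $u_a$ is a factor of $R_{a'}$ for every $a'\ne a$. So every term of \eqref{E:low} other than $g_a\low(R_a)$ has the factor $\low(u_a)$ on $N_a$. It follows that $g_a$ is proportional to $\low(u_a)$, contrary to Lemma~\ref{L:w}. Thus each $N_a$ coincides with another one. Since $|J|\le3$, they all coincide.

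After rescaling and passing to an equivalent function, we may assume that $u_a=w_s$ and $R_a=R$ for all $a\in J$. By Lemma~\ref{L:w}, $g_a=w_{s,t(a)}$ for some $t(a)$, and \eqref{E:low} becomes
\[
\sum_{t=1}^s w_{s,t}=\sum_{a\in J}w_{s,t(a)}.
\]
By linear independence, $a\mapsto t(a)$ is a bijection from $J$ onto $\{1,\dots,s\}$. Rename the symbols of the chosen coordinate so that $t(a)=a$. Then $f_a=(w_s-w_{s,a})R$ for $1\le a\le s$, and all other slices equal $w_sR$. By \eqref{E:w}, $f=b_sR$. The function $b_s$ is elementary. If $q=3$, then $R$ has no factor of type $(1,0)$, because $i-1<2k$. So $f$ is an admissible product.

\medskip
\emph{Case 3: no slice is zero, $q=3$ and $i>2k$.} The three slices are distinct and lie in $W(i-1,k-1)$. If $k=0$, then $|f|\ge3\cdot2^{i-1}>M$. So $k\ge1$, $i\ge3$ and $M=3M(i-1,k-1)$. Hence every slice is optimal of type $(i-1,k-1)$. By induction it is an admissible product, and it has no factor of type $(1,1)$. Lemma~\ref{L:slice} gives
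\[
\tp(f_0)=\tp(f_1)=\tp(f_2),\qquad \low(f_0)+\low(f_1)+\low(f_2)=0.
\]
By the first relation and Lemmas~\ref{L:unique} and~\ref{L:elem}(1), we can write $f_a=g_{a,1}\cdots g_{a,p}$, where for each $t$ the elementary functions $g_{0,t},g_{1,t},g_{2,t}$ have the same coordinates and proportional top components.

Suppose $\low(g_{0,t})$ and $\low(g_{1,t})$ were non-proportional for two indices $t$. Then $\low(f_0)+\low(f_1)$ would have rank $2$ with respect to a splitting that separates these indices, whereas $\low(f_2)$ has rank $1$. So they are proportional for all $t$ except possibly one. By the second relation, $\low(g_{2,t})$ is proportional to them for the same indices $t$. Lemma~\ref{L:elem}(2) now gives $f_a=R\,g_a$ for $a=0,1,2$. Here $R$ is the product of the common factors, and $g_0,g_1,g_2$ are distinct elementary functions of the same type with the same top component.

An elementary function of type $(0,0)$ or $(2,1)$ is determined by its top component. So the $g_a$ have type $(1,0)$, and $R$ has type $(i-2,k-1)$. Thus $f=Rf'$, where $f'$ has type $(2,1)$ and $|f'|=6=M(2,1)$. Since $i>2$, the induction hypothesis shows that $f'$ is an admissible product. It has no factor of type $(1,1)$, and neither has $R$. So $f$ is an admissible product.
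\end{proof}

A product lies in a single eigenspace if and only if each factor does. The elementary functions with this property are those equivalent to $c_1$ or to some $b_s$. This gives the two cases that were missing for eigenfunctions.

\begin{corollary}
Let $q\in\{3,4\}$ and $n/2<i\le n$. Up to equivalence, the eigenfunctions in $U_i(n,q)$ with minimum support are exactly the following:
\begin{enumerate}
\item $b_1^{2n-3i}\,b_2^{2i-n}$, if $q=3$ and $i\le2n/3$;
\item $b_2^{n-i}\,c_1^{3i-2n}$, if $q=3$ and $i>2n/3$;
\item $c_1^{m_0}b_1^{m_1}b_2^{m_2}b_3^{m_3}$ with $m_1+m_2+m_3=n-i$ and $m_0+m_1+2m_2+3m_3=i$, if $q=4$.
\end{enumerate}
\end{corollary}

\section{1-perfect bitrades in the Hamming graph $H(n,q)$}\label{S:bitrade}

Let $q\ge2$, let $(T_0,T_1)$ be a $1$-perfect bitrade in $H(n,q)$, and put $T=T_0\cup T_1$. Distinct words of the same part $T_0$ or $T_1$ are at distance at least $3$. Call two words of $T$ \emph{mates} if they are at distance $1$ or $2$. Mates lie in different parts. The first lemma restates an observation from the proof of the lower bound in \cite[Section 5]{MS}.

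\begin{lemma}\label{L:local}
For each $x\in T$ there are a coordinate $\rho(x)$ and a simple $(q-1)$-regular graph $G_x$ on the other $n-1$ coordinates such that the mates of $x$ are:
\begin{itemize}
\item one word that differs from $x$ only in $\rho(x)$;
\item for each edge $\{r,s\}$ of $G_x$, one word that differs from $x$ exactly in $r$ and $s$.
\end{itemize}
For every coordinate $r$, the mates that differ from $x$ in $r$ have distinct symbols in $r$.
\end{lemma}
\begin{proof}
The ball $B(x)$ contains exactly one mate $x'$ of $x$. Let $\rho(x)$ be the coordinate in which they differ. Any two mates of $x$ are at distance at least $3$. So no other mate differs from $x$ in $\rho(x)$, and no two mates differ from $x$ in the same pair of coordinates. These pairs are the edges of $G_x$.

Let $r\ne\rho(x)$ and $a\ne x_r$, and let $z$ be obtained from $x$ by writing $a$ in the coordinate $r$. Since $x\in B(z)$, this ball contains exactly one word $y$ of the other part. We have $y\ne x'$, so $y$ is at distance $2$ from $x$ and $y_r=a$. Conversely, every mate with the symbol $a$ in $r$ lies in $B(z)$. Hence each of the $q-1$ symbols $a\ne x_r$ occurs in the coordinate $r$ of exactly one mate.
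\end{proof}

Let $x\in T$, let $S$ be a set of coordinates, and let $r\notin S$. Define
\[
T(x,S)=\{y\in T: y_s=x_s\text{ for all }s\in S\},\qquad
p(x,r,S)=\frac{|T(x,S\cup\{r\})|}{|T(x,S)|}.
\]
Let $D(x,r,S)$ consist of $x$ and its mates $y\in T(x,S)$ with $y_r\ne x_r$. Put $\nu(x,r,S)=|D(x,r,S)|$. By Lemma~\ref{L:local}, the words of $D(x,r,S)$ have distinct symbols in $r$, and
\begin{equation}\label{E:nu}
\nu(x,r,S)=\begin{cases}
2,&\text{if $r=\rho(x)$;}\\
q-|\{s\in S:\{r,s\}\text{ is an edge of }G_x\}|,&\text{otherwise.}
\end{cases}
\end{equation}

The following inequality is the main step.

\begin{lemma}\label{L:amgm}
Let $Y=T(z,S)$ for some $z\in T$, and let $r\notin S$. Then
\[
\prod_{x\in Y}p(x,r,S)\,\nu(x,r,S)\le1.
\]
If equality holds, then for every $x\in Y$
\begin{equation}\label{E:eq}
p(x,r,S)\,\nu(x,r,S)=1\quad\text{and}\quad\{y_r:y\in T(x,S)\}=\{y_r:y\in D(x,r,S)\}.
\end{equation}
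\end{lemma}
\begin{proof}
We omit $r$ and $S$ from the notation. For $y\in Y$, the number $p(y)$ is the proportion of the words of $Y$ that have the symbol $y_r$ in the coordinate $r$. The words of $D(x)$ have distinct symbols there, so $\sum_{y\in D(x)}p(y)\le1$. Equality holds only if they show all the symbols that occur in this coordinate in $Y$. The relation $y\in D(x)$ is symmetric on $Y$. Therefore
\[
\sum_{y\in Y}p(y)\nu(y)=\sum_{x\in Y}\ \sum_{y\in D(x)}p(y)\le|Y|.
\]
The inequality of arithmetic and geometric means gives the bound. If the product equals $1$, then all its factors equal $1$ and every inner sum equals $1$. This is \eqref{E:eq}.
\end{proof}

We can now prove our second main result.

\begin{theorem}\label{T:bitrade}
Let $q\ge2$ and $m\ge1$. The minimum size of a $1$-perfect bitrade in $H(qm+1,q)$ is $2\cdot(q!)^m$. Every $1$-perfect bitrade of this size is mapped onto $(T_0^*,T_1^*)$ by an automorphism of the graph.
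\end{theorem}
\begin{proof}
Put $n=qm+1$. For a linear order $\pi$ of the coordinates, let $S_\pi(r)$ be the set of coordinates that precede $r$. For each $x\in T$ the following product telescopes:
\[
\prod_{r=1}^n p(x,r,S_\pi(r))=\frac1{|T|}.
\]
For fixed $\pi$ and $r$, the distinct sets $T(z,S_\pi(r))$ partition $T$. Multiply the inequalities of Lemma~\ref{L:amgm} over these sets, over all $r$ and over all $n!$ orders. We obtain
\begin{equation}\label{E:main}
\prod_{x\in T}\ \prod_{r=1}^n\ \prod_\pi\nu(x,r,S_\pi(r))\le|T|^{n!\,|T|}.
\end{equation}
Fix $x$. By \eqref{E:nu}, the innermost product is $2^{n!}$ for $r=\rho(x)$. Let $r\ne\rho(x)$. Among itself and its $q-1$ neighbors in $G_x$, the coordinate $r$ occupies each of the $q$ positions in exactly $n!/q$ orders. So the innermost product is $(q!)^{n!/q}$. There are $qm$ such coordinates, and hence the left side of \eqref{E:main} equals $(2\cdot(q!)^m)^{n!\,|T|}$. Thus
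\[
|T|\ge2\cdot(q!)^m.
\]
By Lemma~\ref{L:MS}, this bound is attained.

Now suppose $|T|=2\cdot(q!)^m$. Then all the inequalities that we multiplied are equalities, so \eqref{E:eq} holds for all $x\in T$, all $S$ and all $r\notin S$. In particular, $\nu(x,r,S)$ is the number of symbols that occur in the coordinate $r$ of the words of $T(x,S)$.

\medskip
\emph{Step 1: $G_x$ and $\rho(x)$ do not depend on $x$.} Let $r\ne s$. By \eqref{E:nu}, the difference $\nu(x,r,\emptyset)-\nu(x,r,\{s\})$ is $1$ if $\{r,s\}$ is an edge of $G_x$, and $0$ otherwise. The first term is independent of $x$, and the second depends only on $x_s$. So whether $\{r,s\}$ is an edge of $G_x$ is determined by $x_s$. By symmetry, it is also determined by $x_r$.

Suppose $\{r,s\}$ is not an edge of $G_x$, and let $y\in T$. Every symbol that occurs in the coordinate $r$ in $T$ also occurs there in $T(x,\{s\})$. So some $z\in T$ has $z_s=x_s$ and $z_r=y_r$. Then $\{r,s\}$ is not an edge of $G_z$, and hence not an edge of $G_y$. Thus all $G_x$ have the same edges, and $\rho(x)$ is the only coordinate that lies on no edge. We write $G$ and $\rho$ for them.

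\medskip
\emph{Step 2: $G$ is a disjoint union of $m$ copies of $K_q$.} Let $\{r,s\}$ be an edge, let $t\notin\{r,s\}$, and put $S=\{t\}$. Use the first identity in \eqref{E:eq} to compute $|T(x,S)|/|T(x,S\cup\{r,s\})|$ in two ways. By \eqref{E:nu} we get
\[
\nu(x,r,S)\bigl(\nu(x,s,S)-1\bigr)=\nu(x,s,S)\bigl(\nu(x,r,S)-1\bigr).
\]
So $\nu(x,r,S)=\nu(x,s,S)$, which means that $t$ is adjacent to both or neither of $r$ and $s$. Hence every component of $G$ is complete, and it has $q$ vertices by regularity.

\medskip
\emph{Step 3: identification of the bitrade.} Let $K$ be a component of $G$. Fix $r\in K$ and let $s\in K\setminus\{r\}$. All $q$ symbols occur in each of these two coordinates, and fixing the symbol in one of them excludes exactly one symbol in the other. So the pairs of symbols that never occur as $(y_r,y_s)$ with $y\in T$ form the graph of a permutation. For each $s$, permute the symbols in the coordinate $s$ so that these pairs become $(a,a)$, $a\in\Sigma_q$.

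Let $x\in T$, and let $y^s$ be the mate of $x$ corresponding to the edge $\{r,s\}$. The words of $D(x,r,\{s\})$ show in the coordinate $r$ all symbols except $y^s_r$. By \eqref{E:eq}, $y^s_r=x_s$. Lemma~\ref{L:local} now shows that the symbols $x_s$, $s\in K$, are pairwise distinct.

Do this for every component. Only two symbols occur in the coordinate $\rho$, and we rename them $0$ and $1$. After permuting the coordinates we have $T\subseteq P^m\times\{0,1\}$, and comparing sizes gives equality. Two words of this set that differ by a transposition in one block, or in the last coordinate alone, are mates and so lie in different parts. These moves connect the set. Hence $(T_0,T_1)$ is $(T_0^*,T_1^*)$ or $(T_1^*,T_0^*)$. Interchanging $0$ and $1$ in the last coordinate maps the second pair onto the first.
\end{proof}

If $C_1$ and $C_2$ are distinct $1$-perfect codes, then $(C_1\setminus C_2,C_2\setminus C_1)$ is a $1$-perfect bitrade whose parts have equal size. So we obtain the following.

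\begin{corollary}\label{C:codes}
Let $n\ge2$ and $q\ge2$. Distinct $1$-perfect codes $C_1$ and $C_2$ in $H(n,q)$ satisfy
\[
|C_1\setminus C_2|\ge(q!)^{(n-1)/q}.
\]
\end{corollary}

\begin{remark}
By Theorem~\ref{T:bitrade}, equality in Corollary~\ref{C:codes} requires a $1$-perfect code that contains a copy of $T_0^*$. We do not determine for which $n$ and $q$ such a code exists.
\end{remark}

\end{document}
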